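\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mth}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}

\begin{document}

\title{A landscape theorem for designs on the circle and the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the standard energies used to compute $t$-designs on the circle
have no false local minima once the number of points is at least $3t$. In
particular, the Benedetto--Fickus theorem holds in the plane for frame
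potentials of every order. For the truncated logarithmic energy, with
arbitrary masses, we find the sharp threshold. We also prove a counterpart, of
optimal order, for Chebyshev-type quadrature on an interval.
\end{abstract}

\maketitle

Place $N$ particles, with fixed masses $m_1,\dots,m_N>0$, at points
$x_1,\dots,x_N$ of the circle $\T=\R/2\pi\Z$. Several particles may occupy the
same point. The configuration is called a \textit{$t$-design} if the moments
\[
p_k=\sum_{j=1}^N m_je^{-ikx_j}
\]
vanish for $1\le k\le t$. This says that the $x_j$ are the nodes of a
quadrature formula, with weights proportional to the masses, which is exact
for trigonometric polynomials of degree at most $t$.

In practice, designs are found by choosing coefficients $a_k>0$ and applying a
descent method to the \textit{energy}
\begin{equation}\label{energy}
E(x_1,\dots,x_N)=\sum_{k=1}^t a_k\,|p_k|^2 .
\end{equation}
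This function is not convex, and the descent might end at a local minimum where
$E>0$. For $t=1$ and $N\ge2$ equal masses this does not happen, by the planar
case of the theorem of Benedetto and Fickus \cite{BF}. The question whether it
can happen for higher $t$ arises in frame theory, in numerical integration, in
the physics of stealthy ground states, and in the control of coupled
oscillators.

Below we answer this question in dimension one, for all $t$, with a number of
particles which is optimal up to a constant factor. The corresponding question
for spheres of dimension two or more is not settled here.

\subsection*{Notation}
We write $M=\sum m_j$ for the total mass and $m_*=\max m_j$ for the largest
mass. For a function $\fii$ we put $\mu(\fii)=\sum m_j\fii(x_j)$. The Fourier
coefficients of $\fii$ are
$\fii_k=\frac1{2\pi}\int_\T\fii(x)e^{-ikx}\,dx$. Trigonometric polynomials are
real-valued, and $t\ge1$ is an integer.

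\section{Introduction; Main Results}

\subsection{Assumptions on the coefficients}\label{coef}
Put $b_k=1/a_k$. We consider two classes of energies.
\begin{enumerate}[label=(\Roman*)]
\item The sequence $b_1,\dots,b_t$ is nondecreasing and convex.
\item The sequence $0,b_1,\dots,b_t$ is convex.
\end{enumerate}
Class (II) is contained in class (I). The principal examples are as follows.

The choice $a_k=1$ is of class (I). It gives the functional of Sloan and
Womersley \cite{SW} on the circle, which is also the one-dimensional stealthy
(or collective coordinate) energy, see \cite{FPSS,TZS}.

The choice $a_k=k^{-s}$ with $s\ge1$ is of class (II). For $s=1$ it gives the
truncated logarithmic energy, and for $s=2$ the truncated $L^2$-discrepancy.

The choice $a_k=\binom{2t}{t+k}$ is of class (I), because the ratios
$b_{k+1}/b_k=(t+k+1)/(t-k)$ exceed $1$ and increase. It gives the frame
potential of order $t$; see Section \ref{cons}.

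\subsection{The landscape theorem}

\begin{defn}
A critical point of $E$ is a \textit{strict saddle} if the Hessian has a
negative eigenvalue there. We call $E$ \textit{benign} if every critical point
at which $E>0$ is a strict saddle.
\end{defn}

If $E$ is benign, then every local minimizer is a design. In particular designs
exist, by compactness. Moreover, the gradient flow $\dot x=-\nabla E$ converges
to a design from almost every initial configuration (Lemma \ref{flow}).

\begin{mth}\label{THA}
The energy \eqref{energy} is benign in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $E$ is of class \textup{(I)} and $m_*\le M/(3t)$;
\item $E$ is of class \textup{(II)} and $m_*\le M/(2t)$.
\end{enumerate}
\end{mth}

For equal masses the conditions read $N\ge3t$ and $N\ge2t$. No $t$-design has
fewer than $t+1$ points, so the order is optimal. If the masses are allowed to
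differ, then the constant in (ii) is exact.

\begin{mth}\label{THB}
Every system of masses with $m_*\le M/(2t)$ admits a $t$-design. For each $t$,
this statement becomes false if $1/(2t)$ is replaced by a larger number.
\end{mth}

Our next result concerns the set $\calZ_{N,t}\subset\T^N$ of all $t$-designs
with $N$ labelled particles of equal mass.

\begin{mth}\label{THC}
Let $r=\lfloor N/(2t)\rfloor\ge2$. Then $\calZ_{N,t}$ is path connected, and
the map $\pi_i(\calZ_{N,t})\to\pi_i(\T^N)$ induced by inclusion is bijective
for $i\le r-2$ and surjective for $i=r-1$.
\end{mth}

\subsection{The interval}\label{intv}
Let $\sigma$ be the probability measure on $[-1,1]$ with density
\[
\rho(x)=c\,(1-x)^\alpha(1+x)^\beta,\qquad -1<\alpha,\beta\le0,
\]
and let $P_0=1,P_1,P_2,\dots$ be its orthonormal polynomials. For particles at
points $x_j\in[-1,1]$ we put
\begin{equation}\label{ien}
E_\sigma=\sum_{k=1}^t\mu(P_k)^2 .
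\end{equation}
The zeros of $E_\sigma$ are the quadrature formulas of degree $t$ for $\sigma$
with weights $m_j/M$. By the substitution $x_j=\cos\theta_j$ we regard
$E_\sigma$ as a function on $\T^N$, and ``benign'' refers to that function. A
local minimizer on $[-1,1]^N$ lifts to a local minimizer on $\T^N$.

Let $\kappa_t$ be the least constant such that
\[
\max_{[-1,1]}q\le\kappa_t\int q\,d\sigma
\]
for all polynomials $q$ of degree at most $t$ which are nonnegative on $[-1,1]$.

\begin{mth}\label{THD}
If $m_*\le M/(3\kappa_t)$, then $E_\sigma$ is benign.
\end{mth}

For $d\sigma=dx/2$, a theorem of Luk\'acs states that
$\kappa_t=\lfloor(t+2)^2/4\rfloor$, see \cite[\S7.72]{Sz}. Hence, for
$N\ge\frac34(t+2)^2$ equal masses, every local minimizer of \eqref{ien} is a
Chebyshev-type (that is, equal-weight) formula of degree $t$. Bernstein
\cite{Be} showed that the least number of nodes in such a formula is of exact
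order $t^2$; see also \cite{Ku}. So here too the order cannot be improved.

\subsection{Two consequences}\label{cons}
For nonzero vectors $v_j=|v_j|(\cos\theta_j,\sin\theta_j)$ in $\R^2$, put
$x_j=2\theta_j$ and $m_j=|v_j|^{2t}$. Expanding $\cos^{2t}$ by the binomial
theorem, we obtain for the \textit{frame potential of order $t$}
\[
\sum_{i,j}\langle v_i,v_j\rangle^{2t}
=4^{-t}\binom{2t}{t}M^2+2\cdot4^{-t}\sum_{k=1}^t\binom{2t}{t+k}|p_k|^2 .
\]
Thus Theorem \ref{THA}(i) contains the following statement.

\begin{cor}\label{frame}
If $N\ge3t$, then every local minimizer of
$\sum_{i,j}\langle v_i,v_j\rangle^{2t}$ among systems of $N$ unit vectors in
$\R^2$ is a global minimizer, with value $4^{-t}\binom{2t}{t}N^2$.
\end{cor}

For equal masses and $t=\lfloor N/2\rfloor$, the only $t$-designs are the
regular $N$-gons (Lemma \ref{gon}). This value of $t$ is precisely the largest
one covered by Theorem \ref{THA}(ii), so we obtain the following.

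\begin{cor}\label{splay}
Let $N\ge2$ and $s\ge1$, and let the masses be equal. From almost every initial
configuration, the gradient flow of $\sum_{1\le k\le N/2}k^{-s}|p_k|^2$
converges to a regular $N$-gon.
\end{cor}

\subsubsection*{Comments}
The theorem of Benedetto and Fickus \cite{BF} concerns the frame potential of
order $1$, in any dimension. It was extended to vectors of prescribed lengths
by Casazza, Fickus, Kova\v{c}evi\'c, Leon and Tremain \cite{CFKLT}. The case
$t=1$ of Theorem \ref{THA}(ii) recovers their condition $m_*\le M/2$ in the
plane.

For general $t$, the closest earlier result known to us is due to Sloan and
Womersley \cite{SW}. They showed that a critical point of their functional on
$S^d$ is a $t$-design \textit{provided} that its mesh norm is less than
$1/(t+1)$. This is a condition on the critical point, to be checked after it
has been found. Theorem \ref{THA} makes no assumption on the critical point. We
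know of no earlier result of this kind for general $t$.

Energies of the type in Corollary \ref{splay} were introduced by Sepulchre,
Paley and Leonard \cite{SPL} in order to steer a group of agents to the regular
polygon, or ``splay state''. They established local stability of that state.
The corollary gives almost global convergence for the phase dynamics.

The existence of designs of optimal order on spheres was proved by Bondarenko,
Radchenko and Viazovska \cite{BRV}, by a topological argument which does not
locate the local minima of an energy. Formulas with prescribed weights, under a
condition like that of Theorem \ref{THB} but with an unspecified constant, were
obtained on manifolds in \cite{EEGGP}. On the circle, masses close to equal
ones were treated by perturbation in \cite{Nu}. What Theorem \ref{THB} adds is
the exact constant.

For $t=1$ the set $\calZ_{N,t}$ is the space of closed equilateral polygons,
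whose topology is well known, see \cite{Fa}. The related frame homotopy problem
was solved in \cite{CMS}. Theorem \ref{THC} treats all strengths $t$.

The proofs rest on one observation. At a critical point, all particles sit at
zeros of the derivative of the potential which they generate. If we divide this
derivative by a factor vanishing at the \textit{maximum} of the potential, we
get a test function which sees only the mass at that point. Its integral can
also be computed from the moments, and the result is that the maximum carries
more mass than one particle can supply. Two particles which share a
nondegenerate maximum can be pulled apart so as to lower the energy. Dividing
out a zero in order to isolate a weight is the classical device behind the
formula for the Gauss weights. The deduction of almost sure convergence from
the centre-stable manifold theorem is also known, see \cite{LSJR}.

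\section{Some preparations}

\subsection{The potential}
The \textit{potential} of a configuration on the circle is
\[
f(x)=2\re\sum_{k=1}^ta_kp_ke^{ikx}.
\]
It has mean zero, and it vanishes identically if and only if $E=0$.
Differentiating \eqref{energy}, we find that
\begin{equation}\label{grad}
\partial E/\partial x_j=m_jf'(x_j),
\end{equation}
and that the second derivative in the direction $v\in\R^N$ is
\begin{equation}\label{hess}
E''(v)=\sum_jm_jf''(x_j)v_j^2
+2\sum_{k=1}^ta_kk^2\Big|\sum_jm_jv_je^{-ikx_j}\Big|^2 .
\end{equation}

\begin{lem}\label{split}
Suppose that $n$ particles occupy a point $y$ at which $f''(y)<0$. Then the
Hessian of $E$ has at least $n-1$ negative eigenvalues.
\end{lem}

\begin{proof}
Consider the vectors $v$ which are supported on these particles and satisfy
$\sum m_jv_j=0$. They form a space of dimension $n-1$. On this space the second
sum in \eqref{hess} vanishes and the first is negative definite.
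\end{proof}

\subsection{Two classical facts}

\begin{lem}[Fej\'er]\label{fejer}
If $q\ge0$ is a trigonometric polynomial of degree at most $t-1$, then
$q(0)\le t\,q_0$.
\end{lem}

\begin{proof}
We have $q(0)\le\sum_{l=0}^{t-1}q(2\pi l/t)=t\,q_0$.
\end{proof}

\begin{lem}\label{gon}
A $t$-design with $N\in\{2t,2t+1\}$ equal masses is a regular $N$-gon.
\end{lem}

\begin{proof}
Let $e_k$ be the elementary symmetric functions of the numbers $z_j=e^{-ix_j}$.
Newton's identities give $e_1=\dots=e_t=0$. Since $|z_j|=1$, we have
$e_{N-k}=e_N\overline{e_k}$. Hence $e_k=0$ for $0<k<N$, and the $z_j$ are the
$N$ roots of an equation $z^N=c$.
\end{proof}

\subsection{Gradient flows}
Let $H\ge0$ be real-analytic on $\T^N$, and let $\Phi_s$ be the flow of
$-\nabla H$. We shall quote two results.

The first is due to {\L}ojasiewicz \cite{Lo}. The function $H$ has finitely
many critical values, and each trajectory converges to a critical point as
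$s\to\infty$. If $\eps>0$ is smaller than all positive critical values, then
the flow defines a deformation retraction of $\{H<\eps\}$ onto $\{H=0\}$.

The second is the centre-stable manifold theorem \cite[Theorem III.7]{Sh}. Let
$y$ be a fixed point of a smooth diffeomorphism, at which the differential has
exactly $n$ eigenvalues of modulus greater than $1$. Then there are a
neighbourhood $U_y$ of $y$ and a $C^1$ disc $W_y$ of codimension $n$, such that
every point whose forward orbit stays in $U_y$ belongs to $W_y$.

\begin{lem}\label{flow}
Let $r\ge1$. Suppose that the Hessian of $H$ has at least $r$ negative
eigenvalues at each critical point where $H>0$. Put $\calZ=\{H=0\}$. Then
almost every trajectory converges to a point of $\calZ$, and the pair
$(\T^N,\calZ)$ is $(r-1)$-connected.
\end{lem}

\begin{proof}
The critical points with $H>0$ form a compact set. At such a point $y$, the
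differential of $\Phi_1$ is the exponential of minus the Hessian, so the disc
$W_y$ has codimension at least $r$. Cover the compact set by finitely many open
neighbourhoods $U_y$. A trajectory which does not converge to a point of
$\calZ$ eventually stays in one of them. Its initial point therefore lies in
\[
\calB=\bigcup_y\bigcup_{n=0}^\infty\Phi_{-n}(W_y),
\]
which is a countable union of $C^1$ discs of dimension at most $N-r$. This
proves the first assertion.

Let $U=\{H<\eps\}$, with $\eps$ as above. Since $U$ deformation retracts onto
$\calZ$, it suffices to show that any map of pairs
$g:(D^i,\partial D^i)\to(\T^N,U)$ with $i\le r-1$ can be deformed, through maps
of pairs, to a map into $U$. As $U$ is open, we may take $g$ smooth. The set
$\calB-g(D^i)\subset\T^N$ is a countable union of $C^1$ images of sets of
dimension at most $N-r+i<N$, so it has measure zero. After an arbitrarily small
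translation, we may thus assume that $g(D^i)$ avoids $\calB$. Every point of
$g(D^i)$ now flows into $U$. Since $U$ is open and forward invariant,
compactness gives an $s$ such that $\Phi_s(g(D^i))\subset U$. The flow up to
time $s$ is the required deformation.
\end{proof}

\section{The mass at the maximum of the potential}

This section contains the main estimate.

\begin{thm}\label{mass}
Consider a critical point of \eqref{energy} with $E>0$. Let $y$ be a point where
the potential $f$ attains its maximum, and let $w\ge0$ be the total mass of the
particles at $y$. If $E$ is of class \textup{(I)}, then
\[
f''(y)<0\qquad\text{and}\qquad w>\frac M{3t}.
\]
If $E$ is of class \textup{(II)}, then moreover $w>M/(2t)$.
\end{thm}

After a rotation we have $y=0$. The function $u=f(0)-f$ is nonnegative, has a
zero of order at least two at $0$, and does not vanish identically. Hence
\[
u(x)=(1-\cos x)\,q(x),
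\]
where $q\ge0$ is a trigonometric polynomial of degree at most $t-1$. Note that
\[
u_0>0,\qquad q_0>0,\qquad q(0)=-f''(0).
\]
We also introduce the function
\[
h(x)=\big(q(x)\sin x\big)',
\]
which has degree at most $t$ and mean zero.

\subsection{Isolating the mass}

\begin{lem}\label{iso}
We have $2w\,q(0)=\mu(q)+\mu(h)$.
\end{lem}

\begin{proof}
For $x\ne0$ in $\T$,
\[
u'(x)\cot\frac x2=(1+\cos x)\,q(x)+q'(x)\sin x=q(x)+h(x).
\]
By \eqref{grad} we have $u'(x_j)=0$ for all $j$. So $q+h$ vanishes at each
particle which is not at $0$, while $q(0)+h(0)=2q(0)$.
\end{proof}

\subsection{Two quadratic forms}
We extend the sequence $b_k$ by a term $b_0$. When proving the statement for
class (I) we take $b_0=b_1$, and when proving the statement for class (II) we
take $b_0=0$. In both cases the differences $\omega_k=b_{k+1}-b_k$ satisfy
\begin{equation}\label{omega}
0\le\omega_0\le\omega_1\le\dots\le\omega_{t-1}.
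\end{equation}

For $1\le k\le t$ we have $p_k=b_kf_k=-b_ku_k$. Consequently, every
trigonometric polynomial $\fii$ of degree at most $t$ satisfies
\begin{equation}\label{rep}
\mu(\fii)=M\fii_0+2\re\sum_{k=1}^t\fii_k\overline{p_k}=M'\fii_0-B(\fii),
\end{equation}
where
\[
M'=M+b_0u_0,\qquad
B(\fii)=b_0\fii_0u_0+2\re\sum_{k=1}^tb_k\fii_k\overline{u_k}.
\]
Put $d_k=q_k-q_{k+1}$. Observe that $q_t=d_t=0$.

\begin{lem}\label{forms}
We have
\begin{align}
\mu(h)&=\frac12\sum_{k=0}^{t-1}\big((k+1)b_{k+1}-kb_k\big)|d_k|^2,\label{fh}\\
B(q)&\le\frac12\sum_{k=0}^{t-1}(b_k+b_{k+1})|d_k|^2-\frac12\,\omega_0q_0^2.
\label{fq}
\end{align}
\end{lem}

\begin{proof}
From the definitions of $u$ and $h$ we get $u_0=\re d_0$ and, for $k\ge1$,
\begin{align*}
u_k&=q_k-\tfrac12(q_{k-1}+q_{k+1})=\tfrac12(d_k-d_{k-1}),\\
h_k&=\tfrac k2(q_{k-1}-q_{k+1})=\tfrac k2(d_k+d_{k-1}).
\end{align*}
Since $h_0=0$, formula \eqref{rep} gives
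\[
\mu(h)=-B(h)=\frac12\sum_{k=1}^tkb_k\big(|d_{k-1}|^2-|d_k|^2\big),
\]
and \eqref{fh} follows by summation by parts. In the same way,
\begin{align*}
B(q)&=b_0q_0\re d_0+\re\sum_{k=1}^tb_kq_k\big(\overline{d_k}-\overline{d_{k-1}}\big)\\
&=\re\sum_{k=0}^{t-1}(b_kq_k-b_{k+1}q_{k+1})\,\overline{d_k}.
\end{align*}
We insert the identity
\[
b_kq_k-b_{k+1}q_{k+1}=\tfrac12(b_k+b_{k+1})d_k-\tfrac12\omega_k(q_k+q_{k+1})
\]
and obtain
\[
B(q)=\frac12\sum_{k=0}^{t-1}(b_k+b_{k+1})|d_k|^2
-\frac12\sum_{k=0}^{t-1}\omega_k\big(|q_k|^2-|q_{k+1}|^2\big).
\]
The last sum equals
$\omega_0q_0^2+\sum_{k=1}^{t-1}(\omega_k-\omega_{k-1})|q_k|^2$, which is at
least $\omega_0q_0^2$ by \eqref{omega}. This proves \eqref{fq}.
\end{proof}

\subsection{Proof of Theorem \ref{mass}}
Let $E$ be of class (I), and take $b_0=b_1$. Since the sequence $b_k$ is
nondecreasing,
\[
(k+1)b_{k+1}-kb_k\ge b_{k+1}\ge\tfrac12(b_k+b_{k+1}).
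\]
Lemma \ref{forms} and \eqref{rep} therefore give
\[
2\mu(h)\ge B(q)=M'q_0-\mu(q).
\]
Since $q\ge0$, we also have $\mu(q)\ge w\,q(0)$. Hence, by Lemma \ref{iso},
\[
4w\,q(0)=2\mu(q)+2\mu(h)\ge M'q_0+\mu(q)\ge M'q_0+w\,q(0).
\]
As $M'>M$ and $q_0>0$, we conclude that
\begin{equation}\label{three}
3w\,q(0)>Mq_0>0 .
\end{equation}
In particular $f''(0)=-q(0)<0$. By Lemma \ref{fejer} we have $q_0\ge q(0)/t$,
and so $w>M/(3t)$.

Now let $E$ be of class (II), and take $b_0=0$. By convexity the quotients
$b_k/k$ are nondecreasing. Thus $kb_{k+1}\ge(k+1)b_k$ for $0\le k\le t-1$, which
is the same as
\[
(k+1)b_{k+1}-kb_k\ge b_k+b_{k+1}.
\]
Moreover $\omega_0=b_1>0$. Hence Lemma \ref{forms} gives $\mu(h)>B(q)$. This
time $M'=M$, and
\[
2w\,q(0)=\mu(q)+\mu(h)=Mq_0-B(q)+\mu(h)>Mq_0\ge M\,q(0)/t .
\]
It follows that $w>M/(2t)$. \qed

\begin{rem}
The negative curvature is quantitative. Indeed, $2E=\mu(f)\le Mf(0)$ and
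$f(0)=u_0\le2q_0$. Since $w\le M$, the inequality \eqref{three} yields
$f''(0)<-E/(3M)$.
\end{rem}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{THA}}
Consider a critical point with $E>0$. In either case, Theorem \ref{mass} gives a
point $y$ with $f''(y)<0$ which carries a mass $w>m_*$. At least two particles
must then occupy $y$, and the critical point is a strict saddle by Lemma
\ref{split}. \qed

\subsection{Proof of Theorem \ref{THB}}
Suppose that $m_*\le M/(2t)$, and take $a_k=1/k$. A global minimizer of $E$ is a
critical point which is not a strict saddle. By Theorem \ref{THA}(ii), it is a
design.

To prove sharpness, take $N=2t$ particles with masses $1+\eps,1,\dots,1$. Then
$m_*/M\to1/(2t)$ as $\eps\to0$. We claim that these masses admit no $t$-design
when $\eps>0$ is small enough.

Assume that designs exist along a sequence $\eps\to0$. After passing to a
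subsequence, they converge to a design with equal masses, which is a regular
$2t$-gon by Lemma \ref{gon}. After relabelling the particles and rotating each
design, we may write
\[
x_j=\frac{\pi j}t+\delta_j\quad(1\le j\le2t),\qquad
\sum_j\delta_j=0,\qquad\delta\to0 .
\]
Let $l$ be the index of the heavy particle. For $1\le k\le t$ we have
$\sum_je^{-i\pi jk/t}=0$, so Taylor's formula turns the equation $p_k=0$ into
\begin{equation}\label{lin}
-ik\sum_{j=1}^{2t}\delta_je^{-i\pi jk/t}+\eps e^{-ikx_l}=O(|\delta|^2).
\end{equation}
(The constants may depend on $t$.) The vector $\delta$ is real and has sum zero,
so \eqref{lin} controls all of its discrete Fourier coefficients. Hence
$|\delta|=O(\eps+|\delta|^2)$, and therefore $|\delta|=O(\eps)$.

Now take $k=t$ in \eqref{lin}. The first term is purely imaginary, so the real
part reads $\eps\cos(tx_l)=O(\eps^2)$. This is impossible, since
$|\cos(tx_l)|\to1$. \qed

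\subsection{Proof of Theorem \ref{THC}}
Take unit masses and $a_k=1/k$. By Theorem \ref{mass}, at each critical point
with $E>0$, more than $N/(2t)$ particles share a point where $f''<0$. Their
number is thus at least $r+1$, and by Lemma \ref{split} the Hessian has at least
$r$ negative eigenvalues. By Lemma \ref{flow}, the pair $(\T^N,\calZ_{N,t})$ is
$(r-1)$-connected. The theorem now follows from the exact homotopy sequence of
the pair. \qed

\subsection{Proof of Theorem \ref{THD}}
Put $F=\sum_{k=0}^t\mu(P_k)P_k$. For each polynomial $\fii$ of degree at most $t$
we have
\begin{equation}\label{irep}
\mu(\fii)=\int\fii F\,d\sigma .
\end{equation}
Write $G(\theta)=F(\cos\theta)$. In the variables $\theta_j$, the first
derivatives of $E_\sigma$ are $2m_jG'(\theta_j)$, and
\begin{equation}\label{ihess}
\frac12E_\sigma''(v)=\sum_jm_jG''(\theta_j)v_j^2
+\sum_{k=1}^t\Big(\sum_jm_jv_jP_k'(x_j)\sin\theta_j\Big)^2 .
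\end{equation}

Consider a critical point with $E_\sigma>0$. Then $(1-x_j^2)F'(x_j)=0$ for all
$j$. Let $y$ be a point where $F$ attains its maximum over $[-1,1]$, and let $w$
be the total mass at $y$. Since $F$ is nonconstant and has mean $M$, we have
$F(y)>M$. Either $y=\pm1$ or $F'(y)=0$, so
\[
\fii(x)=\frac{(1-x^2)F'(x)}{x-y}
\]
is a polynomial of degree at most $t$. It vanishes at all particles which are
not at $y$. By \eqref{irep},
\begin{equation}\label{parts}
w\,\fii(y)=\int_{-1}^1FF'\xi\,dx,\qquad\text{where}\quad
\xi(x)=\frac{(1-x^2)\rho(x)}{x-y}.
\end{equation}

Put $A=\alpha+1$ and $C=\beta+1$; these numbers lie in $(0,1]$. Differentiation
gives $\xi'=-\rho\,n/(x-y)^2$, where
\begin{align*}
n(x)&=1-x^2+(x-y)\big(A(1+x)-C(1-x)\big)\\
&=(1-A)(1-C)(1-x^2)+A(1-C)(1+x)(1-y)\\
&\qquad+(1-A)C(1-x)(1+y)+AC\big((x-y)^2+1-y^2\big).
\end{align*}
The second expression shows that $n>0$ on $[-1,1]\setminus\{y\}$. Also
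$n(y)=1-y^2$. It follows that, whether or not $y$ is an endpoint,
\[
q(x)=\frac{(F(y)-F(x))\,n(x)}{(x-y)^2}
\]
is a polynomial of degree at most $t$. It is nonnegative on $[-1,1]$ and does
not vanish identically.

Let $R=F(y)^2-F^2$. The product $R\xi$ is a polynomial multiple of
$(1-x^2)\rho$, so it is absolutely continuous on $[-1,1]$ and vanishes at both
endpoints. Since $FF'=-R'/2$, an integration by parts in \eqref{parts} gives
\begin{equation}\label{key}
-2w\,\fii(y)=-\int_{-1}^1R\,\xi'\,dx
=\int q\,\big(F(y)+F\big)\,d\sigma=F(y)\int q\,d\sigma+\mu(q).
\end{equation}
In the last step we used \eqref{irep}. The right hand side is strictly positive,
whence $w>0$ and $\fii(y)<0$.

Suppose first that $y=1$. Then $\fii(1)=-2F'(1)$, so $G''(0)=-F'(1)<0$. Since
$w>0$, some particle has $\theta_j=0$. If $v$ moves only this particle, then the
second sum in \eqref{ihess} vanishes and $E_\sigma''(v)<0$. If $y=-1$, we have
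$\fii(-1)=2F'(-1)$ and $G''(\pi)=F'(-1)<0$, and the same argument applies.

Suppose finally that $|y|<1$. Then $\fii(y)=(1-y^2)F''(y)=-2q(y)$, so $q(y)>0$.
Using that $\mu(q)\ge w\,q(y)$, we deduce from \eqref{key} that
\[
3w\,q(y)\ge F(y)\int q\,d\sigma>M\,\frac{q(y)}{\kappa_t}.
\]
Thus $w>M/(3\kappa_t)\ge m_*$, and at least two particles occupy $y$. For each
of them $G''(\theta_j)=(1-y^2)F''(y)<0$. Choose $v\ne0$ supported on these
particles, with $\sum m_jv_j\sin\theta_j=0$. Then \eqref{ihess} gives
$E_\sigma''(v)<0$.

In all cases the critical point is a strict saddle. \qed

\section{Concluding remarks: constants and higher dimensions}

\subsection{The constants}
By Theorem \ref{THB}, the constant in Theorem \ref{THA}(ii) cannot be improved
for general masses. We do not know whether $3t$ can be replaced by $2t$ in
Theorem \ref{THA}(i), for instance when $a_k=1$. In the terminology of stealthy
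systems, where $\chi=t/N$ is, up to a finite-size correction, the fraction of
constrained degrees of freedom, we have excluded metastable states in one
dimension for $\chi\le1/3$ in class (I), and for $\chi\le1/2$ in class (II).

\subsection{Spheres}
Lemmas \ref{split} and \ref{flow} have immediate analogues on $S^d$. The step
which is special to dimension one is the division in Lemma \ref{iso}: in several
variables, a polynomial which vanishes at a point need not have a factor
vanishing there. We therefore leave open whether the Sloan--Womersley functional
on $S^d$, $d\ge2$, is benign for $N\ge C_dt^d$.

\end{document}
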